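# A Short Proof of Incremental Triconnectivity in $O(\log n)$ Worst-Case Time for Biconnected Graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Christiansen and Rotenberg recently showed that a biconnected graph can be maintained under edge insertions, edge subdivisions and pairwise triconnectivity queries in linear space and deterministic worst-case $O(\log n)$ time per operation. We give a short proof of this theorem. In place of the SPQR-tree we maintain a rooted tree in which an update adds a constant number of nodes and moves at most one sequence of siblings. Every operation becomes a constant number of calls to unmodified link-cut trees and a dictionary. The only graph theory we need is Menger's theorem and the existence of ear decompositions.

## 1 Introduction & preliminaries

Two vertices are *triconnected* if three internally disjoint paths join them. In a growing biconnected graph, this relation is usually read off the SPQR-tree. One new edge can change that tree in linearly many places, which makes worst-case bounds difficult. We show that a different tree, which changes in only one place, answers the same queries.

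### 1.1 Related Work

Hopcroft and Tarjan [7] compute triconnected components in linear time. Miller and Ramachandran [12] and Fussell, Ramachandran and Thurimella [5] compute them in parallel, by locating separation pairs on the ears of an ear decomposition. Di Battista and Tamassia [4] maintain them incrementally with SPQR-trees, with amortised bounds.

In the worst-case setting, La Poutré and Westbrook [10] obtained $O(\log n)$ time for incremental biconnectivity. Holm and Rotenberg [6] obtained $O(\log^3 n)$ for triconnectivity, by splitting SPQR-nodes in advance along heavy paths. The closest work to ours is by Christiansen and Rotenberg [3], who refine that approach to reach $O(\log n)$ for biconnected graphs. For the different problem of maintaining the global vertex connectivity, see Adena et al. [1].

### 1.2 Our contribution

Let $G$ be a biconnected simple graph with $n$ vertices and $m$ edges. We consider three operations:

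- **Subdivide**$(e)$: put a new vertex on the edge $e$.
- **InsertEdge**$(u,v)$: add the edge $uv$.
- **Triconnected**$(u,v)$: decide whether the distinct vertices $u$ and $v$ are triconnected.

We give a new proof of the main theorem of [3].

**Theorem A.** *A biconnected graph can be maintained deterministically in linear space so that Subdivide, InsertEdge and Triconnected each take worst-case $O(\log n)$ time.*

As a corollary, [3] also obtains $O(\log^2 n)$ time for general graphs. That step uses a separate construction from [6], which requires further operations on SPQR-trees. We do not reprove the corollary.

### 1.3 Techniques and challenges

An edge insertion splits the S- and P-nodes along a path of the SPQR-tree and then contracts the path. The structures of [3, 6] prepare these splits beforehand. They must therefore restore splitting invariants inside each heavy path operation, and [3] also modifies the underlying biased search trees.

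We fix a root once and for all, and restructure only at the top of the path. Lower nodes stay as they are, even if they no longer describe a separation. The separations that survive in such a node are still visible as its children, or as sequences of consecutive children. A subtree sum tells us which ones survive. This removes the pre-splitting, and with it the need to look inside the dynamic trees.

Several ingredients are borrowed. Our chains and bundles are modelled on S- and P-nodes [4]. Recording a contraction by numbers on a path, without performing it, is done in [3, 6]. Counting the paths that cover a tree edge is standard for 2-edge-connectivity (see e.g. [9]). Series compositions are left implicit in a similar way in the program structure tree [8].

Section 2 recalls dynamic trees. Section 3 defines our tree and proves it correct, and Section 4 implements it.

### 1.4 Preliminaries

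By Menger's theorem [11], two non-adjacent vertices are triconnected if and only if no set of at most two other vertices separates them. An *ear* is a path whose ends are distinct old vertices and whose edges and inner vertices are new. The biconnected graphs are those built from a cycle by adding ears [15]. Such an *ear decomposition* can be found in linear time [13].

We work in a graph $H$ obtained from $G$ by placing at least one *auxiliary* vertex on every edge. This preserves triconnectivity between vertices of $G$ and makes them pairwise non-adjacent. An ear decomposition of $G$ gives one of $H$, in which every ear has an inner vertex and has its ends in $V(G)$.

On the initial cycle we place two adjacent auxiliary vertices $s$ and $t$. The edge $st$ is never subdivided.

## 2 Dynamic Ordered Trees

We use link-cut trees only through their standard interface.

**Theorem 2.1** (Sleator and Tarjan [14]; see also [2]). *A rooted forest with $N$ nodes and costs on its edges can be maintained in $O(N)$ space with the following operations, each in deterministic worst-case $O(\log N)$ time:*

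- *create a node, link two trees, or cut an edge;*
- *read the cost of an edge, or add a number to all costs on a root path;*
- *find the nearest common ancestor of two nodes;*
- *find the first edge of minimum cost on the path from $x$ to $y$.*

In the notation of [14], the last operation is `evert`$(x)$ and `mincost`$(y)$, followed by everting the old root.

Now let $T$ be a rooted ordered tree with $N$ nodes. Each node has an integer *charge* and may carry any of a constant number of *marks*. The *load* of a node is the total charge in its subtree.

**Lemma 2.2.** *We can maintain $T$ in $O(N)$ space with the following operations, each in worst-case $O(\log N)$ time.*

1. *Add a leaf, change a charge or a mark, or move a sequence of consecutive siblings, with their subtrees, to a new position.*
2. *Find the highest or lowest node with a given mark on the path between a node and one of its ancestors, with or without the ends.*
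3. *Find a parent, the child towards a given descendant, a nearest common ancestor, or the order of two siblings.*
4. *Return the load of a node. If no load is negative, find the lowest ancestor of a node that has a given mark and load $0$.*

*Proof.* We use a variant $F$ of the left-child right-sibling representation. Each node $y$ gets a new node $\hat y$, its *hook*, as its parent in $F$. The parent of $\hat y$ is the hook of the preceding sibling of $y$, or the $T$-parent of $y$ if $y$ is a first child. Ancestry between nodes of $T$ is the same in $F$. We store $F$ explicitly and in a constant number of copies of Theorem 2.1. Adding a leaf or moving siblings takes $O(1)$ links and cuts.

For 2, keep a copy in which $y\hat y$ costs $0$ when $y$ has the mark, and all other edges cost $1$. Then ask for the first edge of minimum cost in the appropriate direction.

For 3, a mark carried by all nodes gives parents and children. If neither of two nodes is an ancestor of the other, they descend from distinct siblings, and their nearest common ancestor in $F$ is the hook of the earlier sibling. This gives the other two queries.

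For 4, keep a copy in which each edge costs the total charge below it in $F$, plus $1$ unless the edge is $y\hat y$ for a marked $y$. The charge below $y\hat y$ is the load of $y$, and the charge below any other edge is a sum of loads. So if no load is negative, then no cost is negative, and we want the first edge of cost $0$ on a root path. A charge change, link or cut alters these costs by a common amount along one root path. For links and cuts, the amount is the total charge of the moved tree, which we get from the costs of the edges cut. ∎

## 3 Incremental Triconnectivity for Biconnected Graphs

### 3.1 Scaffolds

We say that a node *contains* itself and all its descendants.

**Definition 3.1.** A *scaffold* of $H$ is a rooted ordered tree whose leaves are the vertices and edges of $H$ other than $s$, $t$ and $st$. Each inner node is a *bundle* or a *chain*. Every node that is not a vertex has two distinct vertices as its left and right *pole*. The poles of an edge are its ends. We require:

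- **(S1)** The root is a bundle with poles $s,t$. The children of a bundle are one or more chains with the same left and right pole as the bundle.
- **(S2)** The children of a chain $X$ begin with its *spine*
$$L_1,\ w_1,\ L_2,\ \dots,\ w_{k-1},\ L_k \qquad (k\ge 2).$$
The $w_i$ are vertices, and we write $w_0,w_k$ for the left and right pole of $X$. Each *link* $L_i$ is an edge or a bundle, with left pole $w_{i-1}$ and right pole $w_i$.
- **(S3)** Any further children of $X$ are bundles or chains, called *guests*. Each pole of a guest is either the pole of $X$ on the same side, or is contained in an earlier child of $X$.

For $j-i\ge2$, the *run* $X[i,j]$ is the sequence $L_{i+1},w_{i+1},\dots,L_j$. It has poles $w_i,w_j$ and contains whatever its members contain. In particular, it contains neither $X$ nor a guest of $X$. If $(i,j)\ne(0,k)$, the run is *proper* and $\{w_i,w_j\}$ is a *diagonal* of $X$.

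A *piece* is a chain or a run. The *closure* $\overline P$ of a node or piece $P$ consists of its poles and the vertices it contains.

**Observation 3.2.**

(a) No node contains one of its own poles. No node has a pole in a later sibling that is a bundle or chain.

(b) If $P$ contains the node $Y$, then $\overline Y\subseteq\overline P$.

(c) A node with pole $x$ contains an edge incident to $x$.

*Proof.* Each pole of a child is a pole of its parent, a neighbouring spine vertex, or a vertex in an earlier sibling. This gives (a) and (b) by induction down the tree. For (c), descend through first links or through last links. ∎

Let $C$ be a component of $H-\{a,b\}$ that contains neither $s$ nor $t$. The vertices of $C$, together with all edges incident to them, form a *region* of $\{a,b\}$. A piece *represents* this region if it is a child of a bundle or a proper run, its poles are $a,b$, and its leaves are exactly the region. We maintain two invariants.

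- **(I-1)** In the list of the pole pairs of all bundles and the diagonals of all chains, no unordered pair occurs twice.
- **(I-2)** Every region is represented.

We do not require every piece to represent a region. This is why an update can leave most of the tree alone.

### 3.2 Answering queries

A piece $P$ is *closed* if it contains every edge incident to a vertex that it contains. By Observation 3.2(b), the poles of a closed piece separate its vertices from all vertices outside $\overline P$. A piece that represents a region is closed.

Whenever a guest of a chain $X$ has a pole $x$ that is not a pole of $X$, we record a *tether* $(x,X)$. Note that $X$ contains $x$. The tether *leaves* a node or piece that contains $x$ but not $X$.

Each tether puts charge $+1$ on $x$ and $-1$ on $X$. The load of a node or piece, meaning the total charge it contains, is therefore the number of tethers leaving it. In particular, no load is negative.

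**Lemma 3.3.** *A piece is closed if and only if its load is $0$.*

*Proof.* Suppose a tether $(x,X)$, coming from a guest $Y$, leaves the piece $P$. Then $P$ is a run of $X$, or lies within the child of $X$ that contains $x$. That child is not $Y$, so in both cases $P$ is disjoint from $Y$. Since $Y$ contains an edge incident to $x$, the piece is not closed.

Conversely, suppose no tether leaves $P$. Let $x$ be a vertex in $P$ and $e$ an edge incident to $x$. Climb from $e$ as long as the parent has $x$ as a pole. We stop at a node $Y$ whose parent $X$ does not, and $X$ is a chain by (S1). If $Y$ is a link, then $x$ is next to it on the spine, and every piece containing $x$ contains $Y$. If $Y$ is a guest, then $(x,X)$ is a tether, so $P$ contains $X$. In both cases $P$ contains $e$. ∎

A vertex $u\ne s,t$ lies on the spine of its parent. Its *short run* consists of $u$ and the two neighbouring links. The *core* $K(u)$ is the short run if that is closed, and otherwise the lowest closed chain containing $u$. Such a chain exists, since no tether leaves a child of the root.

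**Lemma 3.4.** *Assume (I-2). Distinct vertices $u,v\in V(G)$ are triconnected if and only if $v\in\overline{K(u)}$ and $u\in\overline{K(v)}$.*

*Proof.* We first claim that $\overline{K(u)}\subseteq\overline P$ for every closed piece $P$ containing $u$. If $P$ is a chain, it contains both candidates for $K(u)$. Otherwise $P$ is a run of a chain $X$, and there are two cases.

- If $u$ is on the spine of $X$, its short run is part of $P$. A tether leaving the short run ends at or above $X$, so it would leave $P$. Hence the short run is closed and equals $K(u)$.
- If $u$ lies in a link of $P$, it lies in a chain $A$ that is a child of this link. A tether leaving $A$ again ends at or above $X$. Hence $A$ is closed, and $\overline{K(u)}\subseteq\overline A\subseteq\overline P$.

Now if $v\notin\overline{K(u)}$, the poles of $K(u)$ separate $u$ from $v$, so they are not triconnected. The same holds with $u$ and $v$ exchanged.

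Conversely, suppose $u$ and $v$ are not triconnected. They are non-adjacent in the biconnected graph $H$, so some pair $\{a,b\}$ separates them. Since $st$ is an edge, at most one component of $H-\{a,b\}$ meets $\{s,t\}$. So one of the two vertices, say $u$, lies in a region of $\{a,b\}$. The piece $P$ representing it is closed, and $v\notin\overline P\supseteq\overline{K(u)}$. ∎

### 3.3 Updates

The scaffold of the initial cycle is the root with a single chain, whose spine follows the cycle from $s$ to $t$ avoiding $st$. Every region is a stretch of this path, so both invariants hold.

We now add an ear with ends $u,v\in V(G)$. A bundle or piece *spans* if its closure includes both $u$ and $v$, and it contains at least one of them.

**Lemma 3.5.** *The spanning nodes form a downward path from the root.*

*Proof.* The root spans, and so does the parent of any spanning node, by Observation 3.2(b). If two siblings spanned, the later one would contain $u$ or $v$, and this vertex would be a pole of the earlier one. That contradicts Observation 3.2(a). ∎

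We call the lowest spanning node the *critical node*. We write $Q$ for the ear, for the set of its edges and inner vertices, and for a new chain with these as its spine.

**AddEar**$(Q)$. If some bundle has poles $u,v$, go directly to step 3.

1. Let $Z$ be the critical node. Choose a chain $X$ as follows.

   **(a)** *$Z$ is a bundle.* No child of $Z$ spans, so $u$ and $v$ lie in distinct children $A$ and $B$. Make $B$ the last guest of $A$, and let $X=A$.

   **(b)** *$Z$ is a chain, and some proper run of $Z$ has both $u$ and $v$ in its closure.* Let $Z[i,j]$ be the shortest such run. Replace it by a new bundle with poles $w_i,w_j$. The only child of this bundle is a new chain $X$, whose spine is the removed run.

   **(c)** *Otherwise*, let $X=Z$.

2. If there is still no bundle with poles $u,v$, create one as the last guest of $X$.
3. Make $Q$ the last child of the bundle with poles $u,v$.

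We record one fact about step 1(b). Let $[i,j]$ be the smallest interval such that each of $u,v$ is among $w_i,\dots,w_j$ or lies in one of $L_{i+1},\dots,L_j$. If $j=i+1$, then $L_j$ would span, or be an edge $uv$, or be a bundle with poles $u,v$. All three are excluded. So $j-i\ge2$, and this interval gives the run chosen in 1(b). By minimality:

> **(†)** One of $u,v$ is $w_i$ or lies in $L_{i+1}$, and one of them is $w_j$ or lies in $L_j$.

*Example.* Write chains as $[\ ]$ and bundles as $\langle\ \rangle$, with guests after a semicolon. Omit the root, the edges and the auxiliary vertices. Adding the edges $13$ and $24$ to the cycle $1234$ gives
$$[\,1\ 2\ 3\ 4\,]\ \to\ [\,1\ \langle[2],Q_{13}\rangle\ 3\ 4\,]\ \to\ \Big[\,1\ \Big\langle\big[\,\langle[2],Q_{13}\rangle\ 3\ ;\ \langle Q_{24}\rangle\,\big]\Big\rangle\ 4\,\Big].$$
The chain $[2]$ is still present, but a tether now leaves it. The core of both $2$ and $3$ is the chain with poles $1,4$.

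**Lemma 3.6.** *AddEar produces a scaffold and preserves (I-1).*

*Proof.* Step 1 preserves (S1)–(S3). In (a), $B$ has the same poles as $A$. In (b), both spines have at least two links, and the moved vertices still precede all guests of $Z$.

After step 1 we have $u,v\in\overline X$. If both are poles of $X$, then $X$ was made in 1(b), and step 2 does nothing. Otherwise at most one is a pole of $X$, and we orient the new guest to satisfy (S3). We orient $Q$ like its parent.

For (I-1), step 1(a) changes no pair in the list. Step 1(b) turns one diagonal of $Z$ into the pole pair of a bundle. Each other diagonal of $Z$ disappears or goes to exactly one of the two chains, and no new diagonal arises. The diagonals of $Q$ all involve new vertices.

Finally, suppose $\{u,v\}$ was a diagonal of some chain. That chain spans and none of its children does, so it is $Z$, and 1(b) creates the bundle with poles $u,v$. Hence step 2 only ever adds a pair that is absent from the list. ∎

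**Lemma 3.7.** *If (I-1) and (I-2) hold before AddEar, then (I-2) holds after it.*

*Proof.* We use the following fact about the old scaffold.

> **(∗)** If $P$ represents a region containing the vertex $x$, then $P$ contains every bundle $D$ with pole $x$.

Indeed, $D$ contains an edge incident to $x$, and this edge lies in $P$. So one of $D$ and $P$ lies within the other, and $D$ does not contain $x$.

Let $R$ be a region of $\{a,b\}$ in the new graph.

*Case 1: $R\subseteq Q$.* Then $R$ is the part of the ear between $a$ and $b$. It is represented by the chain $Q$ or by one of its proper runs.

This case applies whenever $a$ or $b$ is an inner vertex of the ear, since the remaining old vertices are then connected and include $s$ or $t$. So from now on $a$ and $b$ are old vertices. The ear meets the old graph only in $u$ and $v$, which leaves three cases.

*Case 2: $R$ is an old region containing neither $u$ nor $v$.* Let $P$ represent it. Step 1(a) changes the leaves of no piece except $A$, and the parent of no chain except $B$. Neither is $P$.

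Step 1(b) affects $P$ only if $P$ is a run $Z[p,q]$. By (†), neither $i$ nor $j$ lies strictly between $p$ and $q$. So $P$ is disjoint from $Z[i,j]$ or is part of it. Afterwards $R$ is represented by a proper run of $Z$, a proper run of $X$, or $X$ itself.

Steps 2 and 3 can put $Q$ inside this piece only if $u$ and $v$ are in its closure, that is, if $\{u,v\}=\{a,b\}$. But then (I-1) for the new scaffold forces the piece to be a child of the bundle that receives $Q$. So $Q$ becomes its sibling, and the piece still represents $R$.

*Case 3: $R$ is $Q$ together with one old region, whose representative $P$ spans.* If a bundle with poles $u,v$ already exists, it lies in $P$ by (∗), so $P$ gains exactly $Q$. Assume there is none.

If $P$ is a chain, or a run with a spanning link, then $P$ contains $Z$. All changes happen inside $P$, which again gains exactly $Q$.

Otherwise $P$ is a proper run $Y[p,q]$ with no spanning link. The other children of $Y$ do not span either, since any bundle or chain among them contains no vertex of $\overline P$. So $Z=Y$, and step 1(b) applies with $p\le i<j\le q$.

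- If $(i,j)\ne(p,q)$, the run between $a$ and $b$ remains a proper run and gains $Q$.
- If $(i,j)=(p,q)$, the new chain $X$ has the leaves of $P$. Since $P$ spans, $\{u,v\}\ne\{a,b\}$, so $Q$ is placed in a guest of $X$. Thus $X$ represents $R$.

*Case 4: $R$ is $Q$ together with two old regions, one containing $u$ and the other $v$.* Their representatives have the same poles, so by (I-1) they are children of one bundle. No bundle has poles $u,v$, as by (∗) it would lie in both representatives. Their parent spans and none of its children does, so it is $Z$. Step 1(a) unites the two children, and steps 2 and 3 add $Q$. The resulting chain represents $R$. ∎

*The scaffold of an ear decomposition* is the one obtained from the initial cycle by applying AddEar to each ear in turn. We have shown that it satisfies both invariants. A subdivision merely lengthens the cycle or an ear.

**Lemma 3.8.** *Subdividing an edge $e\ne st$ into $e',x,e''$ changes the scaffold of the ear decomposition only by replacing the link $e$ with $e',x,e''$.*

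*Proof.* Run the constructions before and after the subdivision side by side. The claim holds when $e$ first appears. No later ear ends at $x$, so for each later ear the two constructions find the same bundles and the same critical node, and take the same case. In step 1(b) they choose runs with the same poles. One therefore moves $e$ exactly when the other moves $e',x,e''$. ∎

## 4 Scaffolds as dynamic trees

### 4.1 Representing the scaffold

We store the scaffold by Lemma 2.2, with the charges of Section 3.2. Each node records its type, its poles, and whether it is a guest. Each chain points to its first and last link. A balanced search tree maps pole pairs to bundles.

There are three marks. Chains carry the *chain mark*. A non-root node carries the *left mark* if it is a vertex or its left pole differs from that of its parent. The *right mark* is symmetric.

An update changes only $O(1)$ of this data. Bundles and chains never change poles, and guests never change parent. The guest made in step 1(a) has no tether, so charges change only for the at most two tethers created in step 2. Among the old nodes, marks can change only at a subdivided edge and at the two links $L_{i+1}$ and $L_j$ of step 1(b).

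### 4.2 Finding critical nodes

**Lemma 4.1.** *The critical node can be found with $O(1)$ operations of Lemma 2.2.*

*Proof.* Let $Y$ be the nearest common ancestor of the leaves $u$ and $v$, and let $A$ and $B$ be its children towards $u$ and $v$. The node $Y$ spans. If $v$ is not a pole of $A$ and $u$ is not a pole of $B$, then no child spans, and $Y$ is critical.

Otherwise, by symmetry, let $v$ be the left pole of $A$. Find the highest node $W$ with the left mark strictly below $A$ on the path to $u$. It exists because $u$ is marked. The parent of $W$ contains $u$ and has left pole $v$, so it spans.

Its only child containing $u$ or $v$ is $W$, and $W$ does not contain $v$. By the mark, $v$ is not the left pole of $W$. Nor is it the right pole, since by (S1)–(S3) a pole shared with the parent is on the same side. So $W$ does not span, and its parent is critical. ∎

### 4.3 Implementing the operations

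**Theorem A** (restated). *A biconnected graph can be maintained deterministically in linear space so that Subdivide, InsertEdge and Triconnected each take worst-case $O(\log n)$ time.*

*Proof.* We maintain the scaffold of the current ear decomposition of $H$. Each edge of $G$ points to an edge other than $st$ on its path in $H$, and records its direction along that path.

*InsertEdge$(u,v)$.* Apply AddEar to a path from $u$ to $v$ through one new auxiliary vertex. The search tree tells us whether the bundle exists, and Lemma 4.1 gives $Z$. For each of $u,v$ that is not a pole of $Z$, find the child of $Z$ containing it. These children, their order, and the first and last link of $Z$ determine the case of step 1 and the ends of the run in 1(b). We then add $O(1)$ nodes and move at most one sequence of siblings.

*Subdivide$(e)$.* Put three new vertices on the stored edge of $H$, using Lemma 3.8 three times. The middle one is the new vertex of $G$, and the other two are auxiliary. This adds six leaves to one spine.

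*Triconnected$(u,v)$.* Add the loads of $u$ and its two neighbouring links. By Lemma 3.3, $K(u)$ is the short run if the sum is $0$. Otherwise it is the lowest ancestor of $u$ with the chain mark and load $0$. Testing $v\in\overline{K(u)}$ takes two comparisons with poles and at most two ancestor tests. Repeat with $u$ and $v$ exchanged, and answer by Lemma 3.4.

Lemmas 3.6–3.8 show that the invariants always hold, so the answers are correct. Each operation uses $O(1)$ operations of Lemma 2.2 and of the search tree. The scaffold has $O(n+m)$ nodes, and $\log(n+m)=O(\log n)$. For a given initial graph, it is built ear by ear in $O((n+m)\log n)$ time. ∎

## 5 Conclusion and Open Problems

With a fixed root, an edge insertion needs to restructure only its critical node. Its effect on the nodes below is recorded by two tethers. The proof uses the simplicity of $G$ only to bound $m$, so it also covers loopless multigraphs, with $O(\log(n+m))$ time per operation.

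In a general graph, one insertion can merge many blocks, each with its own root. We leave open whether scaffolds can handle this simply, and whether $O(\log n)$ worst-case time is possible there, as asked in [3].

## 6 Declaration of AI Usage

This paper, including its proofs, was written by an AI system (Claude). The proofs have not been machine-checked, and the data structure has not been implemented.
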